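\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{Free Energy of an Extensive Number of Spherical Spin Glasses with Constrained Overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

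\begin{abstract}
The free energy of $n$ copies of a spherical mixed $p$-spin model with a prescribed overlap matrix $Q$ was found by Ko for even models and by H.-B.~Chen in general, in both cases for fixed $n$ as the dimension $N$ grows. We prove a variational formula that holds in the whole range $1\le n\le N$, for all mixtures, with an error of order $\|Q\|(\log N/N)^{1/12}$. Some bound on $\|Q\|$ is necessary. For $n\sim\alpha N$ orthogonal copies with interactions of degree at least three, we deduce that the free energy converges to a Parisi type formula in which rectangular spherical integrals replace the determinants. At low temperature this limit is strictly smaller than the free energy of one system. The main step is a concentration estimate for the overlap matrix that deteriorates only logarithmically in $n$.
\end{abstract}

\maketitle

\section{Introduction}

The formula of Crisanti and Sommers \cite{CS} for the free energy of the spherical mixed $p$-spin model was proved by Talagrand \cite{Tal} for even models and by W.-K.~Chen \cite{WKChen} in general. Panchenko and Talagrand \cite{PT} then considered $n$ copies of the model that share their disorder and have a prescribed matrix of overlaps $Q$, and bounded the free energy from above. Ko \cite[Theorem 2.1]{Ko} proved that this bound is the limit for even models. See \cite{KoCS,AZ} for its Crisanti--Sommers form and for the ground state. Recently H.-B.~Chen \cite{Chen} obtained the limit with no convexity assumption, which covers odd interactions.

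In all of these works $n$ is fixed while the dimension $N$ tends to infinity. For the pure $2$-spin model, Husson and Ko \cite{HK} allowed $n=o(N)$. This paper treats general mixtures and every $n\le N$, which is the full range in which $Q$ can be nondegenerate.

The regime $n\sim\alpha N$ is of interest for two reasons. For $Q=I$ it is the positive temperature version of a natural question about a random tensor: how large can the sum of its diagonal entries be made by an orthogonal change of basis? It is also the regime in which the known formulas stop being correct. The $n(n-1)/2$ constraints are then comparable in number to the $nN$ coordinates, and we show that they change the answer.

The proofs for fixed $n$ rely on the overlap matrix being determined by the level of an ultrametric tree. When $n\sim\alpha N$ this is false in the Euclidean norm: two independent uniform frames have an overlap with mean zero and squared norm about $n^2/N$, which is of the same order as $|Q|^2$. Our main observation is that interactions of degree at least three only test the overlap against signed permutation matrices. There are $e^{O(n\log n)}$ of those, which is negligible on the scale $Nn$ of the free energy, and we prove concentration against all of them at once.

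Several of our tools come from recent work on non-convex models. The enriched free energy and the one-sided bound that it gives are due to Mourrat \cite{Mourrat}. Formulas of Hopf type were derived from convexity in \cite{CIM,CM,Chen}. The log-concavity of the disorder given the configuration goes back to Aronow and Lopatto \cite{AL}, and was used for vector spins in \cite{Ho,BCHIM}. Boursier, Chen, Ho, Issa and Mourrat \cite{BCHIM} found that a transitive symmetry gives both an approximate Hamilton--Jacobi equation and joint convexity of the enriched free energy. They work with permutations of the sites and a fixed spin dimension. We follow their plan with the orthogonal group, and we prove every estimate that it requires.

\section{Model Description}

We write $A\cdot A'=\tr(A^\T A')$, $|A|$ for the corresponding norm, and $\|A\|$ for the operator norm. Symmetric matrices are ordered by positive semidefiniteness. Let $N\ge2$ and $1\le n\le N$. A configuration is an $N\times n$ matrix $\sigma$, whose column $\sigma(j)$ is the $j$th copy. The overlap of $\sigma$ and $\sigma'$ is $R(\sigma,\sigma')=\sigma^\T\sigma'/N$. Given a positive semidefinite $n\times n$ matrix $Q$ with unit diagonal, let
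\[
\Sigma_Q=\{\sigma\in\R^{N\times n}\mid R(\sigma,\sigma)=Q\}.
\]
The group $O(N)$ acts transitively on $\Sigma_Q$, and $\lambda_Q$ denotes the invariant probability measure.

With i.i.d.\ standard Gaussian coefficients, define
\[
H_{N,p}(x)=N^{-(p-1)/2}\sum_{i_1,\dots,i_p\le N}g_{i_1,\dots,i_p}x_{i_1}\cdots x_{i_p},\qquad
H_N(\sigma)=\sum_{p\ge1}\sum_{j\le n}\beta_p(j)H_{N,p}(\sigma(j)).
\]
We assume that $\beta_p(j)\ge0$ for $p\ge2$ and that
\begin{equation}\label{eq:B}
\sum_{p\ge1}2^p\max_{j\le n}\beta_p(j)^2\le B.
\end{equation}
The letter $L$ denotes constants that depend only on $B$. The free energy per coordinate is
\[
F_{N,n}(Q)=\frac1{Nn}\E\log\int\exp H_N(\sigma)\,d\lambda_Q(\sigma).
\]

\noindent\textbf{Remark.} The term $p=1$ is the external field. By rotational invariance, replacing it with the deterministic field $\sum_j\beta_1(j)\sum_i\sigma_i(j)$ of \cite{Ko} changes all the free energies below by at most $LN^{-1/2}$. As in \cite{Chen}, we impose the constraint exactly. For fixed $n$, the entrywise $\epsilon$-window of \cite{Ko} only adds its volume term $\frac1{2n}\log\det Q$ in the limit. For growing $n$ such a window would be too weak, since $N$ independent uniform points satisfy it for $Q=I$ with high probability.

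\subsection{The Formula for Any Number of Copies}

Choose $d\in\{1,2\}$ and write $H_N=H^{\le}+H^{>}$, where $H^{\le}$ contains the terms with $p\le d$. The covariance of $H^>$ is $N\xi(R(\sigma,\sigma'))$, where
\[
\xi(A)=\sum_{p>d}\sum_{j,j'\le n}\beta_p(j)\beta_p(j')A_{jj'}^p .
\]
Let $\xi'$ be the gradient of $\xi$, and let $\theta(A)=A\cdot\xi'(A)-\xi(A)$. By the Schur product theorem, $\xi$ and $\xi'$ are nonnegative and nondecreasing on positive semidefinite matrices.

Let $\Pi$ be the set of nondecreasing step paths on $[0,1)$ with values in the positive semidefinite $n\times n$ matrices, and let $\Pi_Q$ consist of the paths bounded above by $Q$. A path $q\in\Pi$ is encoded by
\[
0=x_0<x_1<\dots<x_r=1,\qquad 0=q_{-1}\le q_0\le\dots\le q_{r-1},\qquad q=q_k\text{ on }[x_k,x_{k+1}).
\]
Put $\Delta_k=q_k-q_{k-1}$ and $z_k=\sum_{l\le k}G_l\Delta_l^{1/2}$, where the $G_l$ are independent standard Gaussian $N\times n$ matrices. For $t\ge0$ let $U(\sigma)=H^\le(\sigma)+\sqrt t\,H^>(\sigma)+z_{r-1}\cdot\sigma$, and define
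\begin{equation}\label{eq:rec}
X_{r-1}=\log\int e^{U}d\lambda_Q,\qquad X_{k-1}=\frac1{x_k}\log\E_{G_k}e^{x_kX_k}\quad(1\le k\le r-1).
\end{equation}
The enriched free energy is
\[
f(t,q)=\frac{\E X_0}{Nn}-\frac{t\xi(Q)+q_{r-1}\cdot Q}{2n}.
\]
It does not change if the partition is refined, and $F_{N,n}(Q)=f(1,0)+\xi(Q)/2n$. The function $\psi(q)=f(0,q)$ involves no interaction of degree above $d$. For $\pi\in\Pi_Q$ we define the Crisanti--Sommers and Parisi functionals
\begin{align}
\sC(\pi)&=\sup_{q\in\Pi}\Big(\psi(q)+\frac1{2n}\int q\cdot\pi\Big)+\frac1{2n}\Big(\xi(Q)-\int\xi(\pi)\Big),\label{eq:C}\\
\sP(\pi)&=\psi(\xi'(\pi))+\frac1{2n}\Big(\xi(Q)+\int\theta(\pi)\Big),\label{eq:P}
\end{align}
where the integrals are over $[0,1)$. Our first result is the following.

\begin{theo}\label{theo:main}
Let $\kappa=\|Q\|$ if $d=2$, and $\kappa=(n\|Q\|)^{1/2}$ if $d=1$. For all $1\le n\le N$ and all $Q$,
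\begin{equation}\label{eq:main}
\Big|F_{N,n}(Q)-\inf_{\pi\in\Pi_Q}\sC(\pi)\Big|\le L\kappa\Big(\frac{\log N}{N}\Big)^{1/12}.
\end{equation}
If $\beta_p\equiv0$ for all odd $p>d$, then $\inf_{\Pi_Q}\sC=\inf_{\Pi_Q}\sP$.
\end{theo}

\noindent\textbf{Remark.} For fixed $n$ one takes $d=1$. Then $\psi$ can be evaluated in the limit with a Lagrange multiplier, as in \cite[Sections 3 and 4]{Ko} and \cite{Chen}. This is how \eqref{eq:P} and \eqref{eq:C} turn into the determinantal formulas of those papers. The choice $d=2$ covers every $n\le N$ when $\|Q\|$ is bounded. It leaves the $2$-spin term, which is a random matrix integral, inside $\psi$. We do not claim that the exponent $1/12$ is optimal.

\subsection{The Limit for Orthogonal Copies}

Now suppose that
\begin{equation}\label{eq:orth}
Q=I,\qquad \beta_1\equiv\beta_2\equiv0,\qquad \beta_p(j)=\beta_p,\qquad n/N\to\alpha\in(0,1],
\end{equation}
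where the $\beta_p$ do not depend on $N$ and are not all zero. Put $\xi_0(a)=\sum_p\beta_p^2a^p$ and $\theta_0(a)=a\xi_0'(a)-\xi_0(a)$.

Let $\cM$ be the set of compactly supported probability measures on $[0,\infty)$. For $A\in\R^{N\times n}$, let $\mu_A$ be the empirical law of its $n$ singular values. The rectangular spherical integral is
\[
J_N(A,A')=\frac1{Nn}\log\int_{O(N)}\int_{O(n)}\exp\big(N\,A\cdot(OA'O')\big)\,dO'\,dO.
\]
If $\|A\|$ and $\|A'\|$ stay bounded, $\mu_A\to\mu$ and $\mu_{A'}\to\nu$, then it converges to a limit $J_\alpha(\mu,\nu)$. This follows from the theorem of Guionnet and Huang \cite{GH} recalled in Section~\ref{sec:orth}, which also gives a variational formula for the limit. For $s>0$ define
\begin{align*}
\mathcal E_s(\nu)&=\int\Big(\frac{y^2}{2s}-(1-\alpha)\log y\Big)d\nu(y)-\frac\alpha2\iint\log|y^2-y'^2|\,d\nu(y)\,d\nu(y')+\frac12\log s+c_\alpha,\\
\mathcal I_s(\mu,\nu)&=\mathcal E_s(\nu)+\frac1{2s}\int y^2d\mu(y)-J_\alpha(\mu/s,\nu).
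\end{align*}
Here $c_\alpha$ is chosen so that $\inf\mathcal E_s=0$, and $\mu/s$ is the image of $\mu$ under $y\mapsto y/s$.

Consider a scalar step path $a$, equal to $a_k$ on $[x_k,x_{k+1})$, with $0=a_0<a_1<\dots<a_{r-1}\le1$. Put $s_k=\xi_0'(a_k)-\xi_0'(a_{k-1})$ and $\nu_0=\delta_0$, and define
\begin{align*}
\sP_\alpha(a)&=\sup_{\nu_1,\dots,\nu_{r-1}\in\cM}\Big(J_\alpha(\nu_{r-1},\delta_1)-\sum_{k=1}^{r-1}\frac{\mathcal I_{s_k}(\nu_{k-1},\nu_k)}{x_k}\Big)\\
&\qquad+\frac12\Big(\xi_0(1)-\xi_0'(a_{r-1})+\int\theta_0(a)\Big).
\end{align*}

\begin{theo}\label{theo:limit}
Under \eqref{eq:orth}, $\lim_{N\to\infty}F_{N,n}(I)=\inf_a\sP_\alpha(a)$. The infimum is over all such paths and all $r\ge1$.
\end{theo}

\noindent\textbf{Remark.} An external field contributes $O(N\sqrt n)$ to the Hamiltonian when $Q=I$, so it does not change this limit. When $\alpha=1$ neither does a $2$-spin term with a common temperature, since its sum over an orthogonal basis is constant. For $\alpha<1$ with a $2$-spin term, or for general $Q$ and unequal temperatures, $\psi$ is an integral over several noncommuting matrices. Theorem~\ref{theo:main} applies in these cases, but we do not prove that $\psi$ converges.

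\medskip
The last result shows that the limit is different from that of one system, and that Theorem~\ref{theo:main} is false without a condition on $Q$.

\begin{theo}\label{theo:sharp}
\begin{enumerate}
\item Assume \eqref{eq:orth} and multiply $H_N$ by $\beta$. If $\beta$ is large enough, then $\lim F_{N,n}(I)<\lim F_{N,1}(1)$.
\item There is a sequence of pure $3$-spin models with $n=N$, bounded $B$ and $\|Q\|=2n/3$, along which $\liminf\big(\inf_{\Pi_Q}\sC-F_{N,n}(Q)\big)>0$.
\end{enumerate}
\end{theo}

\subsection{Outline of the Paper}

Section~\ref{sec:tilt} computes the derivatives of $f$. Section~\ref{sec:conc} proves the concentration of the overlaps. The upper bound in \eqref{eq:main} follows in Section~\ref{sec:upper}. In Section~\ref{sec:lower} we show that $f$ is concave and obtain the lower bound. Theorems~\ref{theo:limit} and~\ref{theo:sharp} are proved in Sections~\ref{sec:orth} and~\ref{sec:sharp}.

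For fixed $N$ and $n$, the quantities $F_{N,n}$, $\inf\sC$ and $\inf\sP$ are continuous under truncation of the mixture, and our constants depend only on $B$. We therefore assume that finitely many $p$ occur until the end of Section~\ref{sec:scalar}.

\section{The Tilted Measure}\label{sec:tilt}

Fix $(t,q)$ and let $\delta_k=x_{k+1}-x_k$. The coefficients $g$ and the matrix $G_0$ form level $0$, and $G_k$ forms level $k$. Let $\cF_k$ be generated by the levels up to $k$. We denote by $\bE$ the expectation over the Gaussian variables and $\sigma$ under the law with density
\begin{equation}\label{eq:density}
\exp\Big(\sum_{k=1}^{r-1}x_k(X_k-X_{k-1})+U(\sigma)-X_{r-1}\Big)=\exp\Big(U(\sigma)-\sum_{k=0}^{r-1}\delta_kX_k\Big)
\end{equation}
relative to the product of the Gaussian measure and $\lambda_Q$. Given $\cF_{k-1}$, level $k$ has the Gaussian law tilted by $e^{x_k(X_k-X_{k-1})}$. Differentiating \eqref{eq:rec} shows that adding $sY$ to $U$ changes $X_k$ at the rate $\bE[Y\mid\cF_k]$. In particular, the gradient of $X_k$ in $z_k$ is
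\[
M_k=\bE[\sigma\mid\cF_k].
\]
Let $\sigma'$ be drawn from the law of $\sigma$ given $\cF_k$, conditionally independently of everything else, and put
\[
R_k=R(\sigma,\sigma'),\qquad \pi_k=\bE R_k=N^{-1}\bE M_k^\T M_k .
\]
Since $(M_k)$ is a martingale, $0\le\pi_0\le\dots\le\pi_{r-1}\le Q$. We call the path $\pi\in\Pi_Q$ with these values the \emph{overlap path} at $(t,q)$. It is not affected by refining the partition.

\begin{lem}\label{lem:deriv}
Along any line segment in $[0,\infty)\times\Pi$, the function $f$ is continuously differentiable, with
\begin{equation}\label{eq:deriv}
\dot f=-\frac1{2n}\Big(\dot t\sum_{k<r}\delta_k\bE\xi(R_k)+\int\dot q\cdot\pi\Big).
\end{equation}
Moreover $0\le\bE\xi(R_k)\le\xi(Q)$. In particular, $f$ is nonincreasing in $t$ and in $q$.
\end{lem}

\begin{proof}
Suppose that $U$ contains a term $c\,w\cdot\phi(\sigma)$, where $w$ is a standard Gaussian vector of level $l$. Gaussian integration by parts in \eqref{eq:density} gives
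\[
\partial_c\E X_0=\bE\,w\cdot\phi(\sigma)=c\Big(\bE|\phi(\sigma)|^2-\sum_{k\ge l}\delta_k\bE\big|\bE[\phi(\sigma)\mid\cF_k]\big|^2\Big).
\]
Take a common partition for the two endpoints. Realize the point $u\in(0,1)$ of the segment by adding independent copies of the endpoint fields with coefficients $\sqrt{1-u}$ and $\sqrt u$, and apply this identity to each term. The terms $|\phi|^2$ cancel the correction in the definition of $f$, and the others add up to \eqref{eq:deriv}. The right side is continuous up to the endpoints. Finally, if $H^>=g\cdot\phi$, then $N\bE\xi(R_k)=\bE|\bE[\phi\mid\cF_k]|^2$ and $N\xi(Q)=|\phi|^2$.
\end{proof}

\section{Concentration of the Overlaps}\label{sec:conc}

Let $\cS$ be the set of $n\times n$ signed permutation matrices, so that $\log|\cS|\le n\log(2n)$. We use the norm
\[
\|A\|_\cS=\max_{S\in\cS}S\cdot A=\max_{\rho}\sum_{j\le n}|A_{j\rho(j)}|,
\]
where $\rho$ ranges over permutations. It is invariant under transposition, and $\|A\|_\cS\le\tr A$ when $A\ge0$. We first check that it controls $\xi$.

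\begin{lem}\label{lem:birk}
If $A$ and $A'$ are averages of overlaps of configurations in $\Sigma_Q$, then
\[
|\xi(A)-\xi(A')|\le2B\kappa\|A-A'\|_\cS.
\]
In particular, $\xi(Q)\le2B\kappa n$.
\end{lem}

\begin{proof}
On $\Sigma_Q$ we have $\|\sigma\|^2=N\|Q\|$ and $|\sigma(j)|^2=N$. So the entries of $A$ and $A'$ lie in $[-1,1]$, and their rows and columns have squared norm at most $\|Q\|$. By \eqref{eq:B},
\[
|\xi(A)-\xi(A')|\le B\sum_{j,j'}\big(|A_{jj'}|^d+|A'_{jj'}|^d\big)|A_{jj'}-A'_{jj'}|.
\]
The weights $|A_{jj'}|^d+|A'_{jj'}|^d$ have row and column sums at most $2\kappa$. They are therefore bounded entrywise by $2\kappa$ times a doubly stochastic matrix, and Birkhoff's theorem gives the first claim. For the second, take $A=Q$ and $A'=0$, which is the average of $Q$ and $-Q$.
\end{proof}

The main estimate of the paper is the following.

\begin{lem}\label{lem:conc}
Suppose that $x_k=k/r$ and that $\Delta_k\ge\tau I$ for $1\le k\le r-1$, where $\tau>0$. Put $\epsilon=(2\log(2n)/(\tau N))^{1/2}$. Then for every $t\ge0$,
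\[
\frac1r\sum_{k<r}\bE\|R_k-\pi_k\|_\cS\le Ln\big(r^{-1/3}+r\epsilon\big).
\]
\end{lem}

\begin{proof}
For $k\ge1$ we realize the field of level $k$ as $\sqrt\tau\,W_k+G_k(\Delta_k-\tau I)^{1/2}$, with an additional standard Gaussian matrix $W_k$. Put $M_r=\sigma$, and for $0\le i\le r-1$ define
\[
e_i^2=\frac{\bE|M_{i+1}-M_i|^2}{Nn},\qquad D_i=\sigma-\frac1r\sum_{l=i+1}^{r-1}M_l,\qquad T_i=D_i-x_{i+1}M_i .
\]
Martingale increments are orthogonal, so $\sum_ie_i^2\le1$. With $T_r=0$ we also have
\begin{equation}\label{eq:T}
T_i-T_{i+1}=x_{i+1}(M_{i+1}-M_i).
\end{equation}
Fix $k$, and let $\sigma'$ be the replica in the definition of $R_k$. Let $V$ be a bounded matrix that depends only on $\sigma$, $\sigma'$ and the levels up to $k$. For $k\le i\le r-2$, neither $V$ nor the conditional density of $\sigma'$ depends on $W_{i+1}$. Integration by parts in \eqref{eq:density} gives
\begin{equation}\label{eq:ibp}
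\bE\,V\cdot W_{i+1}=\sqrt\tau\,\bE\,V\cdot D_i .
\end{equation}
Since $(\sigma',M_k)$ and $(\sigma,M_k)$ have the same law,
\begin{equation}\label{eq:split}
\bE\|R_k-\pi_k\|_\cS\le\bE\big\|N^{-1}\sigma'^\T(\sigma-M_k)\big\|_\cS+\bE\big\|N^{-1}\sigma^\T M_k-\pi_k\big\|_\cS .
\end{equation}
We bound the two terms separately. We will use that $|\sigma S|^2=Nn$ for $S\in\cS$, and that $2\log|\cS|\le\tau Nn\epsilon^2$.

\medskip\noindent\textit{Step 1: The first term.} Let $S^*\in\cS$ attain the norm in the first term of \eqref{eq:split}, and put $V=\sigma'S^*$. We claim that
\begin{equation}\label{eq:VT}
|\bE\,V\cdot T_i|\le Nn(e_i+\epsilon),\qquad k\le i\le r-1 .
\end{equation}
For $i=r-1$ this is the Cauchy--Schwarz inequality, as $T_{r-1}=\sigma-M_{r-1}$. For $i\le r-2$, put $m=x_{i+1}\sqrt\tau M_i$. By \eqref{eq:ibp},
\[
\sqrt\tau\,|\bE\,V\cdot T_i|=|\bE\,V\cdot(W_{i+1}-m)|\le\bE\Psi,\qquad \Psi=\max_{S\in\cS}(\sigma'S)\cdot(W_{i+1}-m).
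\]
Condition on $\cF_i$, $G_{i+1}$ and $\sigma'$. The law of $W_{i+1}$ is then the Gaussian law tilted by $e^{x_{i+1}X_{i+1}}$. Let $\mathcal K$ be its relative entropy with respect to the Gaussian law $\gamma_m$ with mean $m$ and identity covariance. The logarithm of its density relative to $\gamma_m$ has gradient $x_{i+1}\sqrt\tau(M_{i+1}-M_i)$. The Gaussian logarithmic Sobolev inequality therefore gives $2\bE\mathcal K\le\tau Nne_i^2$.

Under $\gamma_m$, the expectation of $e^{s\Psi}$ is at most $|\cS|e^{s^2Nn/2}$. By the entropy inequality,
\[
\bE\Psi\le\inf_{s>0}\Big(\frac{\bE\mathcal K+\log|\cS|}{s}+\frac{sNn}2\Big)\le\sqrt\tau\,Nn(e_i+\epsilon).
\]
This proves \eqref{eq:VT}. Summing \eqref{eq:T} by parts gives
\[
\sigma-M_k=\frac r{k+1}T_k-\sum_{i=k+1}^{r-1}\frac r{i(i+1)}T_i .
\]
Hence the first term of \eqref{eq:split}, which equals $N^{-1}\bE\,V\cdot(\sigma-M_k)$, is at most
\[
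nr\Big(\frac{e_k+\epsilon}{k+1}+\sum_{i=k+1}^{r-1}\frac{e_i+\epsilon}{i(i+1)}\Big).
\]
It is also at most $2n$. We use the latter bound for $k<k_0=\lceil r^{2/3}\rceil$. The average over $k$ of the first term is then at most
\begin{equation}\label{eq:step1}
\frac{2nk_0}r+2n\sum_{k=k_0}^{r-1}\frac{e_k+\epsilon}{k+1}\le2n\Big(\frac{k_0}r+k_0^{-1/2}+r\epsilon\Big).
\end{equation}

\medskip\noindent\textit{Step 2: The second term.} By H\"older's inequality, each $X_l$ is a convex function of the Gaussian variables, while $U(\sigma)$ is linear in them. So \eqref{eq:density} shows that, given $\sigma$, their density relative to the standard Gaussian measure is log-concave. The same is true after any linear tilt. By the Brascamp--Lieb variance inequality \cite{BL}, each $(\sigma S)\cdot W_{i+1}$ is thus conditionally sub-Gaussian with variance proxy $Nn$.

The law \eqref{eq:density} is invariant under the simultaneous action of $O(N)$ on $\sigma$ and on all the Gaussian variables, and this action fixes $\sigma^\T W_{i+1}$. By transitivity, $\bE[\sigma^\T W_{i+1}\mid\sigma]$ is constant. Consequently
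\[
\bE\big\|\sigma^\T W_{i+1}-\bE\sigma^\T W_{i+1}\big\|_\cS\le(2Nn\log|\cS|)^{1/2}\le\sqrt\tau\,Nn\epsilon .
\]
Let $S^*$ now attain the norm in the second term of \eqref{eq:split}. Apply \eqref{eq:ibp} with $V=\sigma S^*$ and with $V=\sigma\,\bE S^*$, and subtract. This gives
\[
\big|\bE\,S^*\cdot(\sigma^\T D_i-\bE\sigma^\T D_i)\big|\le Nn\epsilon,\qquad k\le i\le r-2 .
\]
The same bound holds for $i=r-1$, because $\sigma^\T D_{r-1}=NQ$. For $k\le r-2$ we have $M_{k+1}=r(D_{k+1}-D_k)$ and $\bE\sigma^\T M_{k+1}=N\pi_{k+1}$, so
\[
\big|\bE\,S^*\cdot(N^{-1}\sigma^\T M_{k+1}-\pi_{k+1})\big|\le2rn\epsilon .
\]
Replacing $M_{k+1}$ by $M_k$ costs at most $ne_k$, by the Cauchy--Schwarz inequality. Replacing $\pi_{k+1}$ by $\pi_k$ costs at most $\tr(\pi_{k+1}-\pi_k)=ne_k^2$. So the second term is at most $2n(r\epsilon+e_k)$ for $k\le r-2$, and at most $2n$ for $k=r-1$. Its average over $k$ is at most $2n(r\epsilon+r^{-1/2}+r^{-1})$. Together with \eqref{eq:step1}, this completes the proof.
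\end{proof}

We now fix the parameters used in the proof of Theorem~\ref{theo:main}. Let
\[
r=\lceil(N/\log N)^{1/4}\rceil,\qquad \eta=r^{-1/3},\qquad \tau=\eta/r,
\]
so that $r\epsilon\le L\eta$ and $\eta\le(\log N/N)^{1/12}$. Let $\Pi_r\subset\Pi$ be the cone of paths that are constant on each interval $[k/r,(k+1)/r)$. Let $q^\circ\in\Pi_r$ have the values $q_k^\circ=k\tau I\le\eta I$. Since $\tr\pi_k\le n$, Lemma~\ref{lem:deriv} gives
\begin{equation}\label{eq:shift}
0\le f(1,0)-f(1,q^\circ)\le\eta .
\end{equation}
The last two lemmas have the following consequence.

\begin{cor}\label{cor:HJ}
If $t\ge0$, $q\in q^\circ+\Pi_r$, and $\pi$ is the overlap path at $(t,q)$, then
\[
\Big|\partial_tf(t,q)+\frac1{2n}\int\xi(\pi)\Big|\le L\kappa\eta .
\]
\end{cor}

\section{Upper Bound --- Interpolation}\label{sec:upper}

The covariance is not convex when odd terms are present, so we let the interpolating path be chosen by a maximization, in the spirit of \cite{Mourrat}.

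\begin{lem}\label{lem:upper}
For every $\pi\in\Pi_Q$, we have $F_{N,n}(Q)\le\sC(\pi)+L\kappa\eta$.
\end{lem}

\begin{proof}
Let $\mathsf S$ be the supremum in \eqref{eq:C}, which we may assume to be finite. Let $\bar\pi\in\Pi_r$ be obtained by averaging $\pi$ over each interval of length $1/r$. Then $\int q\cdot\bar\pi=\int q\cdot\pi$ for $q\in\Pi_r$. Monotonicity of $\pi$ and $\xi$, together with Lemma~\ref{lem:birk}, gives
\begin{equation}\label{eq:bar}
\int\xi(\bar\pi)\ge\int\xi(\pi)-\frac{\xi(Q)}r\ge\int\xi(\pi)-Ln\kappa\eta .
\end{equation}
For $\zeta>0$ define
\[
\phi(t)=\max_{q\in q^\circ+\Pi_r}\Big(f(t,q)+\frac1{2n}\int q\cdot\bar\pi-\zeta\tr q_{r-1}\Big).
\]
Since $f(t,q)\le\psi(q)$, the expression in parentheses is at most $\mathsf S-\zeta\tr q_{r-1}$. So the maximum is attained and $\phi(0)\le\mathsf S$. By Lemma~\ref{lem:deriv} the function $\phi$ is Lipschitz, and by \eqref{eq:shift} we have $\phi(1)\ge f(1,0)-\eta-\zeta n$.

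Let $q$ be a maximizer at time $t\in(0,1]$, and let $\pi'$ be the overlap path at $(t,q)$. The path
\[
w=\int_0^1\xi'\big((1-u)\bar\pi+u\pi'\big)\,du
\]
belongs to $\Pi_r$ and satisfies $\tr w_{r-1}\le Bn$. The derivative at $q$ in the direction $w$ cannot be positive, so \eqref{eq:deriv} yields
\[
\frac1{2n}\int\big(\xi(\bar\pi)-\xi(\pi')\big)=\frac1{2n}\int w\cdot(\bar\pi-\pi')\le\zeta Bn .
\]
Using $q$ as a competitor at earlier times, and then Corollary~\ref{cor:HJ}, we get
\[
\limsup_{s\downarrow0}\frac{\phi(t)-\phi(t-s)}s\le\partial_tf(t,q)\le-\frac1{2n}\int\xi(\bar\pi)+\zeta Bn+L\kappa\eta .
\]
Integrate over $t$, let $\zeta\to0$, and use \eqref{eq:bar}.
\end{proof}

\section{Lower Bound --- Concavity}\label{sec:lower}

The lower bound comes from the next lemma, which is the analogue for our model of the convexity found in \cite{BCHIM}.

\begin{lem}\label{lem:concave}
The function $f$ is concave on $[0,\infty)\times\Pi$.
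\end{lem}

We derive it from a variance inequality, whose proof is Bochner's method for matrix-valued log-concave weights \cite{Raufi,CE}. Let a compact group act continuously and transitively on a compact metric space $\Omega$, with invariant probability measure $\lambda$. Let $y=(y',y'')\in\R^D$ have density $e^{-\mathcal V}$, where $\mathcal V$ is the sum of $|y'|^2/2$ and a smooth convex function of $y''$. Suppose that the group also acts on $\R^D$ by orthogonal maps that preserve $\mathcal V$. Let $\phi,b:\Omega\to\R^D$ be continuous and equivariant, where the $y''$ components of $b$ vanish. We write $\langle\cdot\rangle$, $\Var$ and $\Cov$ for the Gibbs measure proportional to $e^{y\cdot\phi}d\lambda$.

\begin{lem}\label{lem:var}
The function $Y=y\cdot b$ satisfies $\E\Var(Y)\le\E\sum_i\Var(b_i)$.
\end{lem}

\begin{proof}
Let $\mathcal H$ be the Hilbert space of functions $u(y,\omega)$, modulo functions of $y$ alone, with the inner product $(u,v)=\E\Cov(u,v)$ and the norm $\|\cdot\|_{\mathcal H}$. Write $\tilde v=v-\langle v\rangle$ and $\partial_i=\partial/\partial y_i$. Test functions are smooth compactly supported maps from $\R^D$ to $L^2(\lambda)$.

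\medskip\noindent\textit{Step 1: Bochner's formula.} We have $\partial_j\langle v\rangle=\langle\partial_jv\rangle+\Cov(v,\phi_j)$. It follows that, modulo functions of $y$, the adjoint of $\partial_i$ and its commutators are
\begin{align*}
\partial_i^*v&=-\partial_iv+(\partial_i\mathcal V-\tilde\phi_i)\tilde v,\\
[\partial_j,\partial_i^*]v&=\big(\partial_i\partial_j\mathcal V+\Cov(\phi_i,\phi_j)\big)\tilde v+\Cov(v,\phi_j)\tilde\phi_i .
\end{align*}
Let $\cL=\sum_i\partial_i^*\partial_i$. For a test function $u$, put $v_i=\partial_iu$ and $K(\omega,\omega')=\sum_i\tilde v_i(\omega)\tilde\phi_i(\omega')$. Then
\[
\|\cL u\|_{\mathcal H}^2=\sum_{i,j}\|\partial_i\partial_ju\|_{\mathcal H}^2+\E\sum_{i,j}\partial_i\partial_j\mathcal V\,\Cov(v_i,v_j)+\E\big\langle K(\omega,\omega')^2+K(\omega,\omega')K(\omega',\omega)\big\rangle,
\]
where $\omega,\omega'$ are independent replicas. The last term is nonnegative by the Cauchy--Schwarz inequality. The middle term is at least the sum of $\|v_i\|_{\mathcal H}^2$ over the coordinates of $y'$. Therefore
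\begin{equation}\label{eq:dual}
|(Y,\cL u)|=\Big|\sum_i(b_i,v_i)\Big|\le\Big(\E\sum_i\Var(b_i)\Big)^{1/2}\|\cL u\|_{\mathcal H}.
\end{equation}

\medskip\noindent\textit{Step 2: The range of $\cL$.} By \eqref{eq:dual}, it suffices to show that $Y$ lies in the closure of the functions $\cL u$. Let $h\in\mathcal H$ be orthogonal to all of them. Represent each class by its member with $\lambda$-mean zero. Then $(u,v)=\int\!\!\int u\,A(y)v\,d\lambda\,dy$, where $A(y)$ is a smooth family of positive, boundedly invertible operators on the mean zero functions. In the sense of distributions $\sum_i\partial_i(A\partial_ih)=0$, that is,
\[
\sum_i\partial_i^2(Ah)=\sum_i\partial_i\big((\partial_iA)h\big).
\]
The right side is locally in $H^{-1}$. Regularity for the Laplacian, which holds for Hilbert space valued functions by the Fourier transform, shows that $Ah$, and hence $h$, is locally in $H^1$. Testing the equation against $\chi(y)^2h$, for a cutoff function $\chi$, gives
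\[
\sum_i\|\chi\partial_ih\|_{\mathcal H}^2\le4\sup|\nabla\chi|^2\,\|h\|_{\mathcal H}^2 .
\]
Letting $\chi$ increase to $1$, we find that $h=h(\omega)$ does not depend on $y$.

Under $\E\langle\cdot\rangle$, the conditional expectation of $\tilde Y$ given $\omega$ is invariant under the group. It is thus constant, and equal to its mean, which is zero. So $(Y,h)=\E\langle\tilde Yh\rangle=0$, as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:concave}]
Fix two points of $[0,\infty)\times\Pi$ with a common partition $x_0<\dots<x_r$. We use the Ruelle probability cascade on the tree with leaves $\mathbb N^{r-1}$. At each vertex of depth $k-1$ take the arrival times $\Gamma_1<\Gamma_2<\cdots$ of an independent unit rate Poisson process, and give its $i$th child the weight $\Gamma_i^{-1/x_k}$. Let $w_\gamma$ be the product of the weights along the path to the leaf $\gamma$. Attach an independent copy of $G_k$ to each vertex of depth $k$, and let $U_\gamma$ be defined like $U$ from the matrices on the path to $\gamma$. By \cite[Section 2.3, Theorem 2.9]{PBook},
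\[
\E X_0=\E\log\sum_\gamma w_\gamma\int e^{U_\gamma}d\lambda_Q-\E\log\sum_\gamma w_\gamma ,
\]
and the last term is a finite constant. By monotone convergence, it is enough to prove that the first term is concave when only the first $m$ children of each vertex are kept.

Label these $m$ children in a uniformly random order. Their arrival times then have the law of $\Gamma_{m+1}e^{-E_i}$, $i\le m$, with independent standard exponential variables $E_i$. Both $E_i$ and $\log\Gamma_{m+1}$ have log-concave densities. So the vector $y''=(\log w_\gamma)_\gamma$ has a log-concave law, which is invariant under the automorphisms of the finite tree. We add to it a small independent isotropic Gaussian vector, whose variance is sent to zero at the end. Its density is then smooth and positive.

Let $\Omega$ be the product of $\Sigma_Q$ and the set of leaves. The product of $O(N)$ and the automorphism group acts transitively on $\Omega$. Let $U^0=g^0\cdot\phi^0$ and $U^1=g^1\cdot\phi^1$ be independent realizations of the field $U_\gamma(\sigma)$ at the two given points, and put $y'=(g^0,g^1)$. Let $h(s)$ be the expected logarithm of the partition function of
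\[
y''_\gamma+\cos s\,U^0+\sin s\,U^1,\qquad 0<s<\pi/2 .
\]
This corresponds to the point $u=\sin^2s$ of the segment. Put $v_a=\E\sum_i\Var(\phi^a_i)$ for $a=0,1$. Integration by parts gives $\E\langle U^0\rangle=v_0\cos s$ and $\E\langle U^1\rangle=v_1\sin s$. With $Y=-\sin s\,U^0+\cos s\,U^1$, Lemma~\ref{lem:var} yields
\begin{align*}
h'(s)&=\E\langle Y\rangle=\tfrac12(v_1-v_0)\sin2s,\\
h''(s)&=\E\Var(Y)-v_0\cos^2s-v_1\sin^2s\le(v_1-v_0)\cos2s .
\end{align*}
Comparing the derivative of the first line with the second shows that $v_1-v_0$ is nonincreasing in $s$. Since $dh/du=(v_1-v_0)/2$, the function is concave in $u$.
\end{proof}

Combining Lemmas~\ref{lem:deriv} and~\ref{lem:concave}, we obtain a tangent inequality. If $\pi$ is the overlap path at $(t,q)$, then for every $q'\in\Pi$,
\begin{equation}\label{eq:tangent}
\psi(q')+\frac1{2n}\int q'\cdot\pi\le f(t,q)-t\,\partial_tf(t,q)+\frac1{2n}\int q\cdot\pi .
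\end{equation}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Let $\pi^\circ$ be the overlap path at $(1,q^\circ)$. Apply \eqref{eq:tangent} at this point and take the supremum over $q'$. Since $\int q^\circ\cdot\pi^\circ\le\eta n$, Corollary~\ref{cor:HJ} and \eqref{eq:shift} give
\begin{equation}\label{eq:lower}
\sC(\pi^\circ)\le F_{N,n}(Q)+L\kappa\eta .
\end{equation}
With Lemma~\ref{lem:upper}, this proves \eqref{eq:main}.

Choosing $q=\xi'(\pi)$ in \eqref{eq:C} shows that $\sP\le\sC$. Conversely, given $\pi\in\Pi_Q$, let $\pi'$ be the overlap path at $(0,\xi'(\pi))$. By \eqref{eq:tangent}, the supremum in $\sC(\pi')$ is attained at $\xi'(\pi)$. Hence
\begin{equation}\label{eq:CP}
\sC(\pi')=\sP(\pi)-\frac1{2n}\int\big(\xi(\pi')-\xi(\pi)-\xi'(\pi)\cdot(\pi'-\pi)\big).
\end{equation}
For even models $\xi$ is convex, so $\sC(\pi')\le\sP(\pi)$.
\end{proof}

\section{Orthogonal Copies --- Spherical Integrals}\label{sec:orth}

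In this section we assume \eqref{eq:orth} and take $d=2$. Thus $H^\le=0$ and $\kappa=1$.

\subsection{Reduction to Scalar Paths}\label{sec:scalar}

\begin{lem}\label{lem:scalar}
With the infimum taken over nondecreasing step paths $a:[0,1)\to[0,1]$,
\[
\Big|F_{N,n}(I)-\inf_a\sP(aI)\Big|\le L\eta+Bn^{-2}.
\]
\end{lem}

\begin{proof}
The overlap path $\pi'$ at $(0,\xi_0'(a)I)$ is invariant under conjugation by $O(n)$, so it is scalar. Since $\xi_0$ is convex on $[0,1]$, \eqref{eq:CP} gives $\sC(\pi')\le\sP(aI)$. The upper bound follows from Lemma~\ref{lem:upper}.

The path $\pi^\circ$ is invariant under permutations of the copies. So it has a common diagonal entry $a$ and a common off-diagonal entry $b$. Its eigenvalues $a-b$ and $a+(n-1)b$ lie in $[0,1]$, which forces $|b|\le1/n$. Only degrees $p\ge3$ occur, so $\xi(\pi^\circ)\le n\xi_0(a)+B/n$. Taking $q=\xi_0'(a)I$ in \eqref{eq:C} gives $\sC(\pi^\circ)\ge\sP(aI)-Bn^{-2}$, and \eqref{eq:lower} finishes the proof.
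\end{proof}

Both terms in this estimate are continuous under truncation, so it holds for all mixtures that satisfy \eqref{eq:B}.

\subsection{Proof of Theorem~\ref{theo:limit}}

We use two results from random matrix theory, both for $n/N\to\alpha\in(0,1]$.

\begin{itemize}
\item \cite[Theorem 1.1]{GH}. Suppose that $\mu_A\to\mu$ and $\mu_{A'}\to\nu$ weakly, with bounded second moments. Suppose also that the symmetrizations of $\mu$ and $\nu$ have finite logarithmic energy and integrate $\log|y|$. Then $J_N(A,A')$ converges to a limit that depends only on $\alpha$, $\mu$ and $\nu$.
\item \cite{HP}, written in terms of singular values. If $G$ is a standard Gaussian $N\times n$ matrix and $Y=\sqrt{s/N}\,G$, then $\mu_Y$ satisfies a large deviation principle in the weak topology, with speed $Nn$ and good rate function $\mathcal E_s$.
\end{itemize}

Let $\mathsf W$ be the $1$-Wasserstein distance, on the space $\cM_1$ of probability measures on $[0,\infty)$ with finite mean. Taking $A'$ and $A''$ diagonal with ordered entries shows that
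\begin{equation}\label{eq:lip}
|J_N(A,A')-J_N(A,A'')|\le\|A\|\,\mathsf W(\mu_{A'},\mu_{A''}),
\end{equation}
and $J_N$ is symmetric. Approximating by measures with bounded densities, we see that $J_N(A,A')$ converges to a limit $J_\alpha(\mu,\nu)$ whenever $\|A\|$ is bounded, $\mu_A\to\mu\in\cM$, and $\mu_{A'}\to\nu$ in $\cM_1$.

For small $c>0$ we have $\E\exp(cNn\int y^2d\mu_Y)\le e^{Nn}$. So $\mu_Y$ is exponentially tight in $(\cM_1,\mathsf W)$, the large deviation principle holds in this space, and Varadhan's lemma applies to Lipschitz functionals.

\begin{lem}\label{lem:conv}
For each path $a$ as in Theorem~\ref{theo:limit}, $\sP(aI)\to\sP_\alpha(a)$.
\end{lem}

\begin{proof}
Consider the recursion \eqref{eq:rec} at $t=0$ and $q=\xi_0'(a)I$. Let $w_{N,k}(A)$ be the value of $X_k/(Nn)$ at $z_k=\sqrt N A$. Then $w_{N,r-1}(A)=J_N(A,E)$, where all singular values of $E$ equal $1$. This function is invariant under $O(N)\times O(n)$, and is $(1/n)$-Lipschitz for the nuclear norm. The recursion preserves both properties. So each $w_{N,k}$ is a function of $\mu_A$ that is $1$-Lipschitz for $\mathsf W$.

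We show by downward induction that $w_{N,k}(A)\to w_k(\mu)$ whenever $\mu_A\to\mu$ in $\cM_1$, where $w_{r-1}=J_\alpha(\cdot,\delta_1)$ and
\begin{equation}\label{eq:wk}
w_{k-1}(\mu)=\sup_{\nu\in\cM}\Big(w_k(\nu)-\frac{\mathcal I_{s_k}(\mu,\nu)}{x_k}\Big)\qquad\text{for }\mu\in\cM .
\end{equation}
By the Lipschitz bound, it suffices to consider $\mu\in\cM$ and matrices $A$ of bounded norm. Put $s=s_k$ and $Y=\sqrt{s/N}\,G$. The law of $A+Y$ has density $\exp(NA\cdot Y/s-N|A|^2/2s)$ relative to that of $Y$. Averaging over the singular vectors of $Y$ gives
\[
w_{N,k-1}(A)=\frac1{x_kNn}\log\E\exp Nn\Big(x_kw_{N,k}(Y)+J_N(A/s,Y)-\frac1{2s}\int y^2d\mu_A\Big).
\]
By \eqref{eq:lip} and the induction hypothesis, the functionals of $\mu_Y$ in the exponent are uniformly Lipschitz, and converge uniformly on compact sets. Varadhan's lemma gives \eqref{eq:wk} with the supremum over $\cM_1$. If $\mathcal E_s(\nu)<\infty$, then conditioning $\nu$ on $[0,m]$ approximates it both in $\mathsf W$ and in the value of $\mathcal E_s$ as $m\to\infty$. So the supremum can be restricted to $\cM$.

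Since $a_0=0$, we conclude that $\psi(\xi_0'(a)I)\to w_0(\delta_0)-\xi_0'(a_{r-1})/2$. Iterating \eqref{eq:wk} and substituting in \eqref{eq:P} proves the lemma.
\end{proof}

By Lemma~\ref{lem:deriv}, the maps $a\mapsto\sP(aI)$ are Lipschitz in $L^1[0,1)$, uniformly in $N$. The nondecreasing paths with values in $[0,1]$ form a totally bounded subset of $L^1$, in which the paths of Theorem~\ref{theo:limit} are dense. Lemma~\ref{lem:conv} therefore implies that $\inf_a\sP(aI)\to\inf_a\sP_\alpha(a)$. Theorem~\ref{theo:limit} now follows from Lemma~\ref{lem:scalar}. \qed

\section{Sharpness of the Results}\label{sec:sharp}

We prove the two parts of Theorem~\ref{theo:sharp}. In the first part, constants may depend on $\alpha$ and $\xi_0$, but not on $\beta$.

\subsection{The Cost of Orthogonality}

Let $h(u)=N^{-1}\sum_p\beta_pH_{N,p}(\sqrt Nu)$, and let $\gamma(u)$ be its gradient along the unit sphere. Let $\Theta$ be the supremum of $|\nabla h|+\|\nabla^2h\|$ over the unit ball. The injective norm of a standard Gaussian $p$-tensor has mean at most $p\sqrt N$, so $\E\Theta\le L$. With probability at least $1/2$ we have $\Theta\le2L$. On this event $\gamma$ is Lipschitz with a bounded constant, and moving along a great circle gives
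\begin{equation}\label{eq:grad}
h(u)\le h^*-|\gamma(u)|^2/L,\qquad h^*=\max_{|u|=1}h(u).
\end{equation}

Fix an orthonormal frame $(u_j)_{j\le n}$. Since $\xi_0'(0)=\xi_0''(0)=0$, the vectors $\gamma(u_j)$ are independent. Each is an isotropic Gaussian vector in $u_j^\perp$, with variance $\xi_0'(1)/N$ per coordinate. Hence, for $\epsilon\in(0,1)$,
\[
\mathbb P\Big(\sum_j|\gamma(u_j)|^2\le\epsilon^2n\Big)\le(L\epsilon)^{n(N-1)} .
\]
The frames have an $\epsilon$-net in operator norm of size at most $(L/\epsilon)^{nN-n(n+1)/2}$. Indeed, every frame is of the form
\[
\exp\begin{pmatrix}0&-C^\T\\C&0\end{pmatrix}\begin{pmatrix}e^AO\\0\end{pmatrix},
\]
where $A$ is an antisymmetric $n\times n$ matrix, $\|A\|,\|C\|\le\pi$, and $O$ is the identity or a fixed reflection. The exponential is $1$-Lipschitz on antisymmetric matrices, so nets for $A$ and $C$ give the claim.

By a union bound, the probability that $\Theta\le2L$ and some frame has $\sum_j|\gamma(u_j)|^2\le\epsilon^2n$ is at most $L^{nN}\epsilon^{n(n-1)/2}$. This tends to zero for a small fixed $\epsilon$, because $\alpha>0$. By \eqref{eq:grad}, there is a constant $c>0$ such that for large $N$ the expected maximum of $n^{-1}\sum_jh(u_j)$ over frames is at most $\E h^*-c$. For the Hamiltonian $\beta H_N$, this gives
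\[
F_{N,n}(I)\le\beta(\E h^*-c).
\]
For one system and $\beta\ge2$, restricting the integral to a cap of radius $1/\beta$ around the maximizer of $h$ gives $F_{N,1}(1)\ge\beta\E h^*-\E\Theta-L\log\beta$. The two limits exist by Theorem~\ref{theo:limit} and \cite{WKChen}, and part (1) follows. \qed

\subsection{Constraints with a Large Eigenvalue}

Let $N=n=3\ell$. Let $u=(m,\tau_1,\dots,\tau_\ell)$ range over the $N\times(\ell+1)$ matrices with $u^\T u=NI$. For each $j\le\ell$ take the three copies
\[
(m+\tau_j)/\sqrt2,\qquad(m-\tau_j)/\sqrt2,\qquad-m,
\]
with $\beta_3$ equal to $\beta$, $\beta$ and $\beta/\sqrt2$ respectively. Then $\sigma=u\Lambda$ for a fixed matrix $\Lambda$ with $\Lambda\Lambda^\T=\operatorname{diag}(2\ell,1,\dots,1)$. The constraint $Q=\Lambda^\T\Lambda$ has norm $2n/3$.

For a symmetric matrix $A$, let $Y(m,A)$ be $N^{-1}$ times the pairing of the $3$-spin coefficients with the symmetrization of $m\otimes A$. Then
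\begin{equation}\label{eq:covY}
\E\,Y(m,A)Y(m',A')=N^{-2}\Big(\tfrac13(m\cdot m')(A\cdot A')+\tfrac23(Am')\cdot(A'm)\Big).
\end{equation}
The terms that are cubic in $m$ cancel, and $H_N=(3\beta/\sqrt2)\,Y(m,P)$ with $P=\sum_j\tau_j\tau_j^\T$.

\medskip\noindent\textit{Step 1: The free energy.} The process $Y(m,\ell I)$ is linear in $m$ and has variance at most $\ell^2$, so its expected maximum is $O(N^{3/2})$. By \eqref{eq:covY}, $Y(m,P-\ell I)$ has variance $\ell(N-\ell)/3+O(N)$. Jensen's inequality applied to this part gives
\[
\limsup_{N\to\infty}F_{N,n}(Q)\le\beta^2/6 .
\]

\medskip\noindent\textit{Step 2: The variational formula.} Each $\pi\in\Pi_Q$ has the form $\Lambda^\T\tilde\pi\Lambda$, for a nondecreasing path
\[
\tilde\pi=\begin{pmatrix}a&v^\T\\v&A\end{pmatrix},\qquad 0\le\tilde\pi\le I .
\]
With $\epsilon=3\beta^2/2$, \eqref{eq:covY} gives $\xi(Q)=\epsilon\ell$ and
\[
\xi(\pi)=\epsilon\big(a|A|^2+2v^\T Av\big)\le\epsilon\big(|A|^2+2\big).
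\]
A path $q$ enters \eqref{eq:C} only through $\tilde q=\Lambda q\Lambda^\T$, which can be any nondecreasing positive semidefinite step path. Choosing $\tilde q=\epsilon\operatorname{diag}(0,A)$, we get
\[
\sC(\pi)\ge\psi(q)+\beta^2/4-\epsilon/n .
\]

It remains to bound $\psi(q)$ from below. Since $\tilde q\le\epsilon I$, Lemma~\ref{lem:deriv} allows us to replace $\tilde q$ with the constant path $\epsilon I$. Let $\Phi(Z)=\log\int e^{Z\cdot u}du$, for the uniform probability measure on the matrices $u$. Concentration of measure on $SO(N)$ \cite[Section 4.4]{AGZ} gives $0\le\Phi(Z)\le C|Z|^2$ for an absolute constant $C$. By convexity, $|\nabla\Phi(Z)|\le4C|Z|$. So Lemma~\ref{lem:deriv} gives
\[
\psi(q)\ge-\frac1{2Nn}\int_0^\epsilon\E|\nabla\Phi(\sqrt s\,G)|^2ds\ge-4C^2\epsilon^2,
\]
where $G$ is a standard Gaussian $N\times(\ell+1)$ matrix. Therefore $\liminf\inf_{\Pi_Q}\sC\ge\beta^2/4-9C^2\beta^4$. This exceeds $\beta^2/6$ for small $\beta$, which proves part (2). \qed

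\end{document}
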